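\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=green!50!black,linkcolor=red!60!black]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\PAV}{\mathrm{PAV}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Tight Limits of Welfarism in Committee Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A committee rule is welfarist if it maximizes some function of the voters' utilities. Peters and Skowron proved that every such rule sometimes violates the core. We show that the violation must grow with the committee size $k$, and we determine it up to an additive constant. For $k\ge 8$, every welfarist rule can be blocked by a coalition that is $\frac14(\sqrt{k+1}-\frac32)$ times as large as the core requires, whereas under Proportional Approval Voting (PAV) this factor is at most $\frac14(\sqrt{k+1}+1)$. More generally, suppose that a voter joins a coalition only for a minimum gain, given by an arbitrary non-decreasing function of her utility. We give an explicit bound $B$ that PAV guarantees, and prove that no welfarist rule guarantees less than $B-12\sqrt B$. A relaxation of the core of this kind that does not depend on $k$ is satisfied by some welfarist rule if and only if it is satisfied by PAV.

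We also strengthen the exact impossibilities. A welfarist rule satisfying the core exists if and only if $k\le 7$. The core, priceability, and laminar proportionality are failed by every rule whose choice depends only on the Pareto frontier, whether or not it maximizes a function. Finally, we prove the conjecture of Peters and Skowron that no welfarist rule is priceable.
\end{abstract}

\section{Introduction}

In 1895, Thiele proposed to elect a committee by solving an optimization problem. Each voter approves some candidates, her utility is the number of elected candidates that she approves, and the winning committee maximizes the sum of the harmonic numbers of these utilities. His rule, now called \emph{Proportional Approval Voting} (PAV), is the best known of the \emph{welfarist} rules, which judge a committee only by the utilities it produces.

\citet{PS20} showed that this approach has limits. No welfarist rule always selects from the \emph{core}: sometimes a group of voters can name a proportionally smaller committee that each of them prefers. At the time it was unknown whether any rule could do better. \citet{BGP26} have since proved that the core is never empty, so the failure is due to welfarism itself.

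The impossibility theorem leaves open how serious the failure is. PAV can be blocked by coalitions that are $\Omega(\sqrt k)$ times as large as necessary \citep{CJMW19}, but PAV uses just one objective function among many. A better objective might have missed the core only narrowly. We show that no such objective exists.

\subsection*{An example}

Three voters elect $k=24$ out of 30 candidates. In the figure, each box is a candidate and is approved by the voters underneath it. Everyone approves twelve candidates, and $v_1$ and $v_2$ have six in common.
\[
\begin{tikzpicture}[yscale=0.24,xscale=0.85]
\fill[blue!12] (0,0) rectangle (2,11);
\fill[blue!12] (2,0) rectangle (3,8);
\fill[blue!12] (7,0) rectangle (10,10);
\foreach \o in {0,7} {
  \foreach \y in {0,...,5} {\draw (\o,\y) rectangle (\o+2,\y+1);}
  \foreach \y in {6,...,11} {\draw (\o,\y) rectangle (\o+1,\y+1); \draw (\o+1,\y) rectangle (\o+2,\y+1);}
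  \foreach \y in {0,...,11} {\draw (\o+2,\y) rectangle (\o+3,\y+1);}
  \foreach \i in {1,2,3} {\node at (\o+\i-0.5,-1.2) {$v_\i$};}
}
\node at (1.5,-3.8) {(a) a committee in the core};
\node at (8.5,-3.8) {(b) a PAV committee};
\end{tikzpicture}
\]
Committee (b) is not in the core, since $v_1$ and $v_2$ are entitled to 16 seats and can use them as in (a). The Pareto-optimal utility vectors are exactly those with entries at most 12 and sum 30. This set is symmetric in the three voters. A rule that sees only these vectors therefore cannot tell which two voters agree. Whichever vector it chooses, the two who agree might be the two it has treated worst.

Our lower bounds use this idea on a larger scale. We first let the rule name its favorite utility vector from a suitable set. We then build an election in which the worst-off voters have most of their representatives in common, and in which every committee has its utility vector in the set.

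\subsection*{Summary of our main results}

The core can be relaxed in two ways: a blocking coalition may be required to be larger, or its members may be required to gain more. We treat both at once. For a given requirement on the gain, the \emph{blocking ratio} of a rule is the largest factor by which a coalition's share of the voters can exceed its proposal's share of the seats.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
a voter with utility $u$ joins for utility & parameters & optimal blocking ratio\\
\midrule
more than $u$ & $k\ge 8$ & $\frac14\sqrt{k}+O(1)$\\[2pt]
at least $u+\gamma$ & $1\le\gamma=o(k)$ & $(\frac14+o(1))\sqrt{k/\gamma}$\\[2pt]
more than $\lambda u$ & $\lambda>1$ & $\lceil 1/(\lambda-1)\rceil-o(1)$\\[2pt]
more than $\lambda u+\gamma$ & $1<\lambda\le 2$, \ $1\le \gamma=o(k)$ & $1/(\lambda-1)-o(1)$\\
\bottomrule
\end{tabular}
\caption{The best blocking ratio of a welfarist rule as $k\to\infty$, for fixed $\lambda$ and integer $\gamma$. PAV attains every entry.}
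\label{tab:summary}
\end{table}

Our main result is a lower bound on the blocking ratio of every welfarist rule (Theorem~\ref{thm:lower}), together with an asymptotically matching upper bound for PAV (Theorem~\ref{thm:pav}). The lower bound assumes nothing about the objective function, which need not be additive, symmetric, or monotone. Table~\ref{tab:summary} lists some special cases. When any strict gain suffices, as in the core itself, PAV is within an additive $5/8$ of the best welfarist rule for every $k\ge 8$ (Theorem~\ref{thm:sqrt}).

The impossibility proof of \citet{PS20} for the core uses 48 seats. We show that the exact threshold is eight seats (Theorem~\ref{thm:eight}). We also extend their impossibility theorems for the core, priceability, and laminar proportionality to rules that need not maximize any function (Theorem~\ref{thm:frontier}). Their theorem on priceability assumes Pareto-optimality, and we confirm their conjecture that this assumption can be dropped (Theorem~\ref{thm:price}).

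\section{The Model and Definitions of Rules}

\subsection{Elections and axioms}

An \emph{instance} consists of a set $C$ of candidates, a set $N=\{1,\dots,n\}$ of voters, a profile $P=(A_1,\dots,A_n)$ of approval sets $A_i\subseteq C$, and a committee size $k\le|C|$. For $T\subseteq C$ we write $u_i(T)=|A_i\cap T|$. A \emph{committee} is a set $W$ of exactly $k$ candidates, and its \emph{welfare vector} is $w_P(W)=(u_1(W),\dots,u_n(W))$. Vectors are compared coordinatewise. A \emph{rule} selects a non-empty set of committees in every instance. It satisfies an axiom if all the committees it selects do.

A non-empty coalition $S\subseteq N$ \emph{blocks} $W$ with $T\subseteq C$ if $|T|/k\le|S|/n$ and $u_i(T)>u_i(W)$ for all $i\in S$. The \emph{core} consists of the committees that are not blocked \citep{ABC17}.

A committee $W$ is \emph{priceable} \citep{PS20} if there are a common budget $z>0$ and non-negative payments with the following properties. Each voter pays at most $z$ in total, and pays only for members of $W$ that she approves. Each member of $W$ receives exactly 1. For each $c\notin W$, the voters approving $c$ have at most 1 left between them. (We have rescaled the original definition so that the price is 1.)

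\subsection{Welfarist rules}

\begin{definition}[\citealp{PS20}]
A rule is \emph{welfarist} if for each $k$ there is a real-valued function $g_k$ on welfare vectors such that the rule selects exactly the committees $W$ that maximize $g_k(w_P(W))$.
\end{definition}

PAV is the welfarist rule with $g_k(x)=\sum_{i\in N}(1+\frac12+\dots+\frac1{x_i})$. We call a welfarist rule \emph{increasing} if $g_k(x)>g_k(y)$ whenever $x\ge y$ and $x\ne y$.

The \emph{Pareto frontier} of an instance is the set of maximal elements among the welfare vectors of its committees.

\begin{definition}
A rule is \emph{frontier-based} if the set of welfare vectors of the selected committees depends only on $k$ and on the Pareto frontier.
\end{definition}

Increasing welfarist rules are frontier-based. So are rules that adapt their objective to what is attainable, for example by measuring each voter's utility against the best she could get, as in the bargaining solution of \citet{KS75}.

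The next lemma allows us to assume that a welfarist rule is increasing. It rests on the fact that the two axioms are preserved when winners gain approvals (for the core, see \citealp{DP26}).

\begin{lemma}\label{lem:increasing}
Fix $k$. If some welfarist rule satisfies the core for committee size $k$, then so does some increasing welfarist rule. The same holds for priceability.
\end{lemma}
\begin{proof}
Let $f$ be a welfarist rule with objective $g_k$ that satisfies the axiom. For each $n$ and $x\in\{0,\dots,k\}^n$, let $G(x)$ be the maximum of $g_k(y)$ over integer vectors $0\le y\le x$. The objective $G(x)+\epsilon_n\sum_i x_i$ is increasing for $\epsilon_n>0$. If $\epsilon_n$ is small enough, every committee that maximizes it also maximizes $G$.

Let $W$ be such a committee for a profile $P$, and choose $y\le w_P(W)$ with $g_k(y)=G(w_P(W))$. Delete approvals of members of $W$ to obtain a profile $P'$ with $w_{P'}(W)=y$. Every committee $W'$ satisfies $w_{P'}(W')\le w_P(W')$, and hence
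\[
g_k(w_{P'}(W'))\le G(w_P(W'))\le G(w_P(W))=g_k(w_{P'}(W)).
\]
So $f$ selects $W$ in $P'$, and $W$ satisfies the axiom there. Restoring the deleted approvals does not increase any difference $u_i(T)-u_i(W)$, so it creates no blocking coalition. It also does not change the supporters of unelected candidates, so payments witnessing priceability in $P'$ remain valid in $P$.
\end{proof}

\section{Price Systems and the Pareto Frontier}

\subsection{No frontier-based rule satisfies the three axioms}

We begin with the example from the introduction. Let $k=24$ and $n=3$. For $j\in\{1,2,3\}$, let $P_j$ be the profile in which voter $j$ approves twelve candidates of her own, while the other two voters approve six common candidates and six of their own each. The figure shows $P_3$.

We need the axiom of laminar proportionality \citep[Definition~3]{PS20} only on these profiles. On $P_3$ it gives eight seats to voter 3, elects the six common candidates, and splits the other ten seats equally between voters 1 and 2. It thus prescribes the welfare vector $(11,11,8)$.

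\begin{theorem}\label{thm:frontier}
Every frontier-based rule fails the core, fails priceability, and fails laminar proportionality, already for three voters.
\end{theorem}
\begin{proof}
In each $P_j$, every welfare vector has entries at most 12 and sum at most $24+6=30$. Conversely, a vector $x$ with entries at most 12 and sum 30 is attained by omitting $12-x_i\le 6$ of voter $i$'s own candidates, for each $i$. The three profiles therefore have the same Pareto frontier, and some vector $x$ is selected in all three. By symmetry, assume that $x_3$ is a largest entry of $x$. Let $W$ be a committee with welfare vector $x$ selected in $P_3$. Since $x\neq(11,11,8)$, it is not laminar proportional.

Suppose that $W$ is in the core. Then $x_i\ge8$ for each $i$, as otherwise voter $i$ blocks alone. Since $x_3$ is largest and the sum is at most 30, we have $x_1+x_2\le 20$ and $x_1,x_2\le11$. Let $T$ contain the six common candidates and $x_i-5$ of voter $i$'s own candidates, for $i=1,2$. Then $|T|=x_1+x_2-4\le16$, and voters 1 and 2 block with $T$, a contradiction.

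Suppose that $W$ is priceable with budget $z$. Voter 3 pays for her representatives alone, so $z\ge x_3$. A voter $i$ with $x_i\le 11$ approves an unelected candidate, and so spends at least $z-1\ge x_3-1$. She spends at most $x_i$. If $x_3=12$, it follows that $x_1,x_2\ge11$, which is impossible. Hence all entries are at most 11. Voters 1 and 2 together spend $24-x_3$, so $24-x_3\ge2(x_3-1)$, which gives $x_3\le8$. But then at most two of the 18 candidates approved by voters 1 and 2 are unelected. Thus $x_1\ge10>x_3$, a contradiction.
\end{proof}

\subsection{No welfarist rule is priceable}

\citet[Theorem~4]{PS20} proved the following for Pareto-optimal welfarist rules, and conjectured it in general. \citet{GY26} extended their theorem to approximate priceability, still assuming Pareto-optimality.

\begin{theorem}\label{thm:price}
Every welfarist rule fails priceability.
\end{theorem}
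\begin{proof}
Otherwise, Lemma~\ref{lem:increasing} gives a priceable increasing welfarist rule. This rule is frontier-based, contradicting Theorem~\ref{thm:frontier}.
\end{proof}

The fixed committee size matters here. \citet{Bay26} shows that PAV with a penalty per elected candidate yields partial committees that have priceable completions.

\section{The Core}

\subsection{Welfarist rules fail the core from eight seats on}

\citet{Pet25} proved that every PAV committee is in the core when $k\le7$, and gave an instance with $k=8$ in which one of several tied PAV committees is not. A variant of that instance defeats every welfarist rule.

\begin{theorem}\label{thm:eight}
A welfarist rule satisfying the core for committee size $k$ exists if and only if $k\le7$.
\end{theorem}
\begin{proof}
For $k\le 7$, take PAV. Let $k\ge8$ and suppose that a welfarist rule $f$ satisfies the core. By Lemma~\ref{lem:increasing}, we may assume that it is increasing.

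There are $n=k$ voters. Eight of them form four groups of two identical voters, and each of the other $k-8$ approves a single candidate of her own. For a pair $I$ of groups, define $P_I$ as follows. The two groups in $I$ approve two common candidates and one further candidate per group. Each of the other two groups approves three candidates of its own. There are $k+2$ candidates in total.

For a pair $J$ of groups, let $x^J$ give utility 2 to the groups in $J$, utility 3 to the other groups, and utility 1 to the remaining voters. Choose $I$ to maximize $g_k(x^I)$, and let $W$ be selected in $P_I$. As $W$ is in the core, it gives utility 1 to each of the $k-8$ voters and at least 2 to each group. So each of the two omitted candidates is approved by some group, and no group approves both. Hence $w_{P_I}(W)\le x^J$ for some $J$, and
\[
g_k(w_{P_I}(W))\le g_k(x^J)\le g_k(x^I).
\]
The committee omitting the two further candidates of the groups in $I$ has welfare vector $x^I$, so it is selected too. The four voters in these groups block it with their four candidates, a contradiction.
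\end{proof}

\subsection{Approximations to the core}

A \emph{gain function} is a non-decreasing function $r\colon\{0,1,2,\dots\}\to\{1,2,\dots\}$. A voter with utility $u$ is willing to deviate if she gains at least $r(u)$.

\begin{definition}
For a committee $W$ and a non-empty set $T\subseteq C$, let
\[
S_r(W,T)=\{i\in N: u_i(T)\ge u_i(W)+r(u_i(W))\}.
\]
The \emph{blocking ratio} $\beta_f(k,r)$ of a rule $f$ is the supremum of
\[
\frac{|S_r(W,T)|/n}{|T|/k}
\]
over all instances with committee size $k$, all selected committees $W$, and all non-empty $T$. We write $\beta^*(k,r)$ for the infimum of $\beta_f(k,r)$ over all welfarist rules $f$.
\end{definition}

For the constant function $r=1$, a committee is in the core exactly when the displayed fraction is below 1 for every $T$. Our bounds are expressed through the quantities
\[
D(u)=\left(\sqrt u+\sqrt{\frac{(k-u)\,r(u)}{u+1}}\right)^{2}\quad\text{for } u\in\{0,\dots,k\},
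\qquad
B(k,r)=\max_{u}\frac{k}{D(u)}.
\]
Since $D(k)=k$, we have $B(k,r)\ge1$. Informally, the first term of $D(u)$ accounts for the elected candidates that a coalition with utility $u$ keeps, and the second for the candidates that it adds.

\subsubsection*{A lower bound for all welfarist rules}

We follow the plan from the introduction. For an integer $1\le p\le k$, let
\[
\phi(v)=v(v-1)\cdots(v-p+1)
\qquad\text{and}\qquad
\Phi(x)=\frac1n\sum_{i\in N}\phi(x_i).
\]
On the non-negative integers, $\phi(v)=p!\binom vp$ is non-negative, non-decreasing, and convex. The rule will name its favorite among the vectors $x$ with $\Phi(x)\le M$. We use falling factorials because removing random committee members multiplies $\phi(x_i)$, in expectation, by a factor that does not depend on $x_i$.

\begin{lemma}\label{lem:construction}
Let $f$ be a welfarist rule, let $1\le p\le k$, and let $M,\delta>0$. For every sufficiently large $n$ there is a vector $x\in\{0,\dots,k\}^n$ with $\Phi(x)\le M$ that has the following property. Suppose that $S\subseteq N$ is non-empty, that $x_i\le x_j$ for all $i\in S$ and $j\notin S$, and that the integers $1\le R\le b\le k$ satisfy
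\begin{equation}\label{eq:condition}
\frac1n\sum_{i\in S}\bigl(\phi(x_i+R)-\phi(x_i)\bigr)+\delta
\;\le\;
\Bigl(1-\frac{|S|}{n}\Bigr)\Bigl(1-\frac{\phi(k-b)}{\phi(k)}\Bigr)M .
\end{equation}
Then there is an instance in which $f$ selects a committee with welfare vector $x$, and in which some set $T$ of $b+\max_{i\in S}x_i$ candidates has $u_i(T)=x_i+R$ for all $i\in S$.
\end{lemma}
\begin{proof}
Let $n\ge k^3\phi(k)^2/\delta^2$. Let $x$ maximize $g_k$ over the finite non-empty set
\[
X=\{y\in\{0,\dots,k\}^n:\Phi(y)\le M\}.
\]
Take $S$, $R$, and $b$ as in the statement, and put $\theta=\phi(k-b)/\phi(k)$. Since $S$ consists of voters with the smallest entries, $\sum_{i\in S}\phi(x_i)\le|S|M$. Therefore
\[
\sum_{i\in S}\phi(x_i)+\theta\sum_{i\notin S}\phi(x_i)\le(1-\theta)|S|M+\theta nM=nM-(n-|S|)(1-\theta)M,
\]
and \eqref{eq:condition} gives
\begin{equation}\label{eq:endpoint}
\frac1n\Bigl(\sum_{i\in S}\phi(x_i+R)+\theta\sum_{i\notin S}\phi(x_i)\Bigr)\le M-\delta.
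\end{equation}

The candidate set is a disjoint union $W\cup Y$ with $|W|=k$ and $|Y|=b$. Fix $Q\subseteq W$ with $|Q|=\max_{i\in S}x_i$, and draw the ballots independently as follows.
\begin{itemize}
\item A voter $i\in S$ approves $x_i$ fixed members of $Q$ and a uniformly random $R$-element subset of $Y$.
\item A voter $i\notin S$ approves a uniformly random $x_i$-element subset of $W$.
\end{itemize}
For every outcome, $W$ has welfare vector $x$ and $T=Q\cup Y$ is as required. It suffices to find an outcome in which all committees have their welfare vectors in $X$, because then $f$ selects $W$.

Fix a committee $W'\ne W$ and let $j=|W'\cap Y|$, so that $1\le j\le b$ and $|W'\cap W|=k-j$. The number $\phi(u_i(W'))$ counts the ordered $p$-tuples of distinct members of $A_i\cap W'$. For $i\notin S$, symmetry and convexity therefore give
\[
\E\,\phi(u_i(W'))=\phi(x_i)\,\frac{\phi(k-j)}{\phi(k)}\le\Bigl(1-\frac jb\Bigr)\phi(x_i)+\frac jb\,\theta\,\phi(x_i).
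\]
For $i\in S$ we have $u_i(W')\le x_i+Z$, where $Z=u_i(W'\cap Y)$ lies in $\{0,\dots,R\}$ and has mean $Rj/b$. By convexity again,
\[
\E\,\phi(u_i(W'))\le\Bigl(1-\frac jb\Bigr)\phi(x_i)+\frac jb\,\phi(x_i+R).
\]
Averaging over the voters and using \eqref{eq:endpoint}, we obtain
\[
\E\,\Phi(w_P(W'))\le\Bigl(1-\frac jb\Bigr)M+\frac jb(M-\delta)\le M-\frac\delta k .
\]
The variable $\Phi(w_P(W'))$ is an average of $n$ independent variables with values in $[0,\phi(k)]$. By Hoeffding's inequality, it exceeds $M$ with probability at most $\exp\bigl(-2n\delta^2/(k\phi(k))^2\bigr)\le e^{-2k}$. There are at most $4^k<e^{2k}$ committees, so the desired outcome exists.
\end{proof}

The shape of the coalition, with shared winners and scattered losers, comes from the examples against PAV of \citet{CJMW19} and \citet{PS20}. It is the choice of $x$ and of the other voters' ballots that makes the construction work against every objective function. Choosing $p$, $M$, and $b$ gives the following bound; the calculation is in Appendix~\ref{app:proof}.

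\begin{theorem}\label{thm:lower}
For every welfarist rule $f$, every $k$, every gain function $r$, and every $u\in\{0,\dots,k\}$,
\[
\beta_f(k,r)\ge\left(1-12\Bigl(\frac{r(u)}{k}\Bigr)^{1/4}\right)\frac{k}{D(u)} .
\]
\end{theorem}

\subsubsection*{An upper bound for PAV}

As in \citet{Pet25}, we start by summing the effect on the PAV score of all swaps between $W\setminus T$ and $T\setminus W$. There the resulting inequality is checked by computer for $k\le7$. We bound it for all $k$ and all gain functions.

\begin{theorem}\label{thm:pav}
For every $k$ and every gain function $r$, we have $\beta_{\PAV}(k,r)\le B(k,r)$.
\end{theorem}
\begin{proof}
Let $W$ be a PAV committee, let $T$ be non-empty, and write $S=S_r(W,T)$ and $B=B(k,r)$. We must show that $k|S|\le Bn|T|$. We may assume that $S\neq\emptyset$ and, since $B\ge1$, that $|T|\le k$. Put $a=|T\cap W|$ and $b=|T\setminus W|$. Then $1\le b\le k-a$, so $z=b/(k-a)$ lies in $(0,1]$. For each voter $i$, let
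\[
x_i=u_i(W),\qquad t_i=u_i(T\cap W),\qquad y_i=\frac{t_i}{x_i},\qquad e_i=\frac{u_i(T\setminus W)}{x_i+1},
\]
where $y_i=1$ if $x_i=0$.

Replacing $d\in W\setminus T$ by $c\in T\setminus W$ changes the PAV score by at least
\[
\sum_{i:\,c\in A_i}\frac1{x_i+1}-\sum_{i:\,d\in A_i}\frac1{x_i},
\]
so this expression is at most 0. Summing over all $b(k-a)$ swaps gives $(k-a)\sum_ie_i\le b\sum_i(1-y_i)$, that is,
\[
\sum_{i\in N}\Bigl(y_i+\frac{e_i}{z}\Bigr)\le n .
\]
All terms are non-negative. It therefore suffices to prove that $|T|\,(y_i+e_i/z)\ge k/B$ for each $i\in S$.

Fix $i\in S$. As $t_i\le a$ and $z\le1$, we have $|T|=a+(k-a)z\ge t_i+(k-t_i)z$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sqrt{|T|\,(y_i+e_i/z)}\;\ge\;\sqrt{t_iy_i}+\sqrt{(k-t_i)e_i}.
\end{equation}
Since $i\in S$, we know that $u_i(T\setminus W)\ge x_i-t_i+r(x_i)$. If $x_i=0$, then $t_i=0$ and $e_i\ge1$, so the right side of \eqref{eq:cs} is at least $\sqrt k\ge\sqrt{k/B}$. Otherwise it is at least $F(t_i)$, where
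\[
F(t)=\frac{t}{\sqrt{x_i}}+\sqrt{\frac{(k-t)(x_i-t+r(x_i))}{x_i+1}} .
\]
The geometric mean of two non-negative affine functions is concave, so $F$ is concave on $[0,x_i]$. At the endpoints, $F(0)\ge\sqrt k$ and $F(x_i)=\sqrt{D(x_i)}$. Both values are at least $\sqrt{k/B}$, and hence so is $F(t_i)$.
\end{proof}

\subsubsection*{Consequences}

\begin{corollary}\label{cor:uniform}
For every $k$ and every gain function $r$, with $B=B(k,r)$,
\[
B-12\sqrt B\;\le\;\beta^*(k,r)\;\le\;\beta_{\PAV}(k,r)\;\le\;B .
\]
\end{corollary}
\begin{proof}
Only the first inequality needs proof. Choose $u$ with $B=k/D(u)$. If $u>k/2$, then $B<2$ and the left side is negative. If $u=0$, then $D(u)=k\,r(0)$. If $1\le u\le k/2$, the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
D(u)\ge4\sqrt{\frac{u}{u+1}\,(k-u)\,r(u)},
\end{equation}
which is at least $2\sqrt{k\,r(u)}$. In both cases $D(u)\ge\sqrt{k\,r(u)}$, so $(r(u)/k)^{1/4}\le 1/\sqrt B$. Now apply Theorem~\ref{thm:lower}.
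\end{proof}

For guarantees that do not depend on $k$, the error term disappears.

\begin{corollary}\label{cor:fixed}
Let $r$ be a gain function and let $\beta\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some welfarist rule $f$ has $\beta_f(k,r)\le\beta$ for all $k$.
\item[(b)] PAV has $\beta_{\PAV}(k,r)\le\beta$ for all $k$.
\item[(c)] For all $u\ge0$, we have $r(u)\ge(u+1)/\beta$.
\end{enumerate}
\end{corollary}
\begin{proof}
For fixed $u$, the bound in Theorem~\ref{thm:lower} tends to $(u+1)/r(u)$ as $k\to\infty$, so (a) implies (c). Under (c) we have $D(u)\ge u+(k-u)/\beta\ge k/\beta$, and Theorem~\ref{thm:pav} gives (b). Clearly (b) implies (a).
\end{proof}

We can now derive the last three rows of Table~\ref{tab:summary}. Write $h=\sqrt{k\gamma}$.
\begin{itemize}
\item Let $r=\gamma$. Then $D(u)\ge(4-o(1))h$ for all $u$. For $u\ge4h$ this follows from the first term of $D(u)$, for $u+1\le h/5$ from the second term, and in between from \eqref{eq:amgm}. Also $D(\lfloor h\rfloor)=(4+o(1))h$. Corollary~\ref{cor:uniform} gives the second row.
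\item Let $r(u)=\lfloor(\lambda-1)u\rfloor+1$ and $q=\lceil1/(\lambda-1)\rceil$. Then $r(u)\ge\lfloor u/q\rfloor+1\ge(u+1)/q$, so $B\le q$. Since $r(q-1)=1$, Theorem~\ref{thm:lower} with $u=q-1$ gives the third row.
\item Let $r(u)=\lfloor(\lambda-1)u\rfloor+\gamma+1$ with $1<\lambda\le2$. Then $r(u)\ge(\lambda-1)(u+1)$, so $B\le1/(\lambda-1)$. For $u=\lfloor h\rfloor$ we have $r(u)=(\lambda-1+o(1))u=o(k)$, and Theorem~\ref{thm:lower} gives the fourth row.
\end{itemize}

\paragraph{Earlier work on approximate cores.}
\citet{FMS18} studied relaxations with both multiplicative and additive gains. \citet{PS20} showed that no coalition of proportional size can more than double all its members' utilities against PAV, and that the factor 2 is optimal among rules obeying the Pigou--Dalton principle. They asked whether it is optimal among welfarist rules. The fourth row contains a positive answer as a special case, since $1/(\lambda-1)>1$ for $\lambda<2$. The blocking ratio for $r=1$ was studied by \citet{CJMW19}, whose $\Omega(\sqrt k)$ bound concerns PAV alone, and by \citet{JMW20}, who showed that a constant ratio is achievable. By \citet{BGP26}, there is a rule with ratio at most 1.

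\subsection{No welfarist rule beats PAV by more than 5/8}

For $r=1$ we can do better than Corollary~\ref{cor:uniform}, by adapting the number of unelected candidates to the vector that the rule names.

\begin{theorem}\label{thm:sqrt}
For every $k\ge8$,
\[
\frac{\sqrt{k+1}-\frac32}{4}\;\le\;\beta^*(k,1)\;\le\;\beta_{\PAV}(k,1)\;\le\;\frac{\sqrt{k+1}+1}{4}.
\]
\end{theorem}
\begin{proof}
\textbf{Upper bound.} For $u\in\{0,\dots,k\}$, put
\[
v=u+\frac{k-u}{u+1}=(u+1)+\frac{k+1}{u+1}-2 .
\]
Then $2\sqrt{k+1}-2\le v\le k$ and $u(k-u)/(u+1)=k-v$. Thus $D(u)=v+2\sqrt{k-v}$. This expression is concave in $v$, and its values at the two endpoints are $4(\sqrt{k+1}-1)$ and $k$. Hence $B(k,1)\le\max\{(\sqrt{k+1}+1)/4,\,1\}$. For $k\ge8$ the first term is at least 1, and Theorem~\ref{thm:pav} applies.

\textbf{Lower bound.} For $k\le29$ the claimed bound is below 1, so it follows from Theorem~\ref{thm:eight}. Let $k\ge30$, and let $\ell\ge6$ solve $\ell(\ell-1)=k$. Given a welfarist rule, apply Lemma~\ref{lem:construction} with $p=2$, $M=k$, $\delta=1/k$, and $n$ even. By Jensen's inequality, the mean $\bar x$ of the entries of $x$ satisfies $\bar x(\bar x-1)\le\Phi(x)\le k$, so $\bar x\le\ell$.

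Let $S$ consist of $n/2$ voters with the smallest entries. Let $\mu$ be the mean and $a$ the maximum of their entries. All other entries are at least $a$, so $\mu+a\le2\ell$ and $\mu\le\ell$. Set $R=1$ and $b=\lfloor\mu\rfloor+2$. Then $b\le \ell+2\le k$ and
\[
b(b-1)\le(\ell+2)(\ell+1)=2k-4-(\ell-6)(\ell+1)\le2k-4 .
\]
Since $\phi(x_i+1)-\phi(x_i)=2x_i$, the left side of \eqref{eq:condition} equals $\mu+1/k$. The right side equals
\[
\frac k2\left(1-\frac{(k-b)(k-b-1)}{k(k-1)}\right)=b-\frac{b(b-1)}{2(k-1)}\ge\mu+1-\frac{k-2}{k-1}=\mu+\frac1{k-1}.
\]
So \eqref{eq:condition} holds. We obtain an instance in which half of the voters prefer a set $T$ to a selected committee, where
\[
|T|=a+b\le2\ell+2=3+\sqrt{4k+1}\le3+2\sqrt{k+1}.
\]
The blocking ratio is therefore at least $k/(4\sqrt{k+1}+6)$. This exceeds the claimed bound, because $(4\sqrt{k+1}+6)(\sqrt{k+1}-\frac32)=4k-5<4k$.
\end{proof}

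\section{Conclusion}

The core is never empty, yet every welfarist rule misses it by a factor of about $\sqrt k/4$. Thiele's objective function is not the cause of this gap. It is optimal up to an additive constant, and it satisfies every relaxation in Corollary~\ref{cor:fixed} that any welfarist rule satisfies. To reach the core itself, a rule needs information that the Pareto frontier does not contain.

Some questions remain open. We have not closed the additive gap of $5/8$ in Theorem~\ref{thm:sqrt}, so we do not know whether some welfarist rule is slightly better than PAV. When the required gain is linear in $k$, the number $B(k,r)$ is bounded and our results do not determine the optimal constant. Our quantitative lower bounds also rely on the rule maximizing a fixed function. Can a frontier-based rule achieve a constant blocking ratio? And can a rule satisfy the core if it sees all attainable welfare vectors, including the dominated ones?

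\begin{thebibliography}{99}
\bibitem[Aziz et~al.(2017)]{ABC17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem[Baychkov(2026)]{Bay26}
A.~Baychkov.
Beyond the limits of welfarism: An affordable Proportional Approval Voting rule.
arXiv:2611.33521, 2026.

\bibitem[Becker et~al.(2026)]{BGP26}
P.~Becker, M.~Greger, and D.~Peters.
Existence of the core in approval-based committee elections.
arXiv:2609.11912, 2026.

\bibitem[Cheng et~al.(2019)]{CJMW19}
Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang.
Group fairness in committee selection.
In \emph{Proceedings of EC}, 2019. arXiv:1905.04438.

\bibitem[Dong and Peters(2026)]{DP26}
C.~Dong and J.~Peters.
An axiomatic analysis of proportionality notions in approval-based multiwinner voting.
arXiv:2605.04612, 2026.

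\bibitem[Fain et~al.(2018)]{FMS18}
B.~Fain, K.~Munagala, and N.~Shah.
Fair allocation of indivisible public goods.
In \emph{Proceedings of EC}, 2018.

\bibitem[G\"olz and Yaghoubizade(2026)]{GY26}
P.~G\"olz and H.~Yaghoubizade.
Approval-based apportionment: Like portioning, approximately like committee voting.
arXiv:2608.27605, 2026.

\bibitem[Jiang et~al.(2020)]{JMW20}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In \emph{Proceedings of STOC}, 2020. arXiv:1910.14008.

\bibitem[Kalai and Smorodinsky(1975)]{KS75}
E.~Kalai and M.~Smorodinsky.
Other solutions to Nash's bargaining problem.
\emph{Econometrica}, 43(3):513--518, 1975.

\bibitem[Peters(2025)]{Pet25}
D.~Peters.
The core of approval-based committee elections with few seats.
In \emph{Proceedings of IJCAI}, 2025. arXiv:2501.18304.

\bibitem[Peters and Skowron(2020)]{PS20}
D.~Peters and P.~Skowron.
Proportionality and the limits of welfarism.
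In \emph{Proceedings of EC}, 2020. arXiv:1911.11747.
\end{thebibliography}

\appendix

\section{Proof Omitted From the Main Text}\label{app:proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $R=r(u)$ and $\epsilon=(R/k)^{1/4}$. We may assume that $\epsilon<1/12$, since otherwise the bound is trivial. Let $h=\sqrt{kR}=\epsilon^2k$, and note that $1\le R=\epsilon^2h$. Define
\[
L=\min\{u+1,\lfloor h\rfloor\},\qquad
\sigma=\frac Lh,\qquad
s=\frac{L}{L+h},\qquad
p=\Bigl\lceil\frac\sigma\epsilon\Bigr\rceil,\qquad
b=\Bigl\lceil\frac{h}{1-5\epsilon}\Bigr\rceil,
\]
and let $M=(1-s)\phi(L)$. We have $0<\sigma\le1$ and $s=\sigma(1-s)$. Moreover,
\begin{equation}\label{eq:params}
(p-1)R<\frac{\sigma R}{\epsilon}=\epsilon L
\qquad\text{and}\qquad
b\le\frac{h}{1-5\epsilon}+\epsilon h\le\frac{h}{1-6\epsilon}\le2h .
\end{equation}
In particular, $1\le p\le L\le k$, $M>0$, and $R\le b\le k$.

\medskip\noindent\emph{Step 1: the left side of \eqref{eq:condition}.}
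As a real polynomial, $\phi$ increases from 0 on $[p-1,\infty)$. Let $\ell\in(p-1,L)$ satisfy $\phi(\ell)=M$, and write $\Delta(v)=\phi(v+R)-\phi(v)$. We claim that every non-negative integer $v$ satisfies
\begin{equation}\label{eq:tangent}
\Delta(v)\le\Delta(\ell)+c\,(\phi(v)-M),
\qquad\text{where } c=\frac{\phi'(\ell+R)}{\phi'(\ell)}-1\ge0 .
\end{equation}
By Rolle's theorem, the $p-1$ roots $\xi_j$ of $\phi'$ are real and less than $p-1$. So the ratio $\phi'(v+R)/\phi'(v)=\prod_j\bigl(1+R/(v-\xi_j)\bigr)$ is at least 1 and non-increasing on $[p-1,\infty)$. The derivative of $\Delta-c\phi$ is thus non-negative on $[p-1,\ell]$ and non-positive on $[\ell,\infty)$. This proves \eqref{eq:tangent} for $v\ge p-1$. For integers $0\le v<p-1$ we have $\phi(v)=0=\phi(p-1)$ and $\Delta(v)\le\Delta(p-1)$, so \eqref{eq:tangent} holds for them too.

Next we estimate $\Delta(\ell)$. Since
\[
\Bigl(\frac\ell L\Bigr)^p\ge\frac{\phi(\ell)}{\phi(L)}=\frac1{1+\sigma}\ge e^{-\sigma},
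\]
we have $\ell\ge e^{-\epsilon}L\ge(1-\epsilon)L$. By \eqref{eq:params}, each of the $p$ factors of $\phi(\ell)$ is then at least $(1-2\epsilon)L$. With $\tau=R/((1-2\epsilon)L)$, and using \eqref{eq:params} again,
\[
\frac{\Delta(\ell)}{M}\le(1+\tau)^p-1\le p\tau(1+\tau)^{p-1}\le\frac{p\tau}{1-(p-1)\tau}\le\frac{pR}{(1-3\epsilon)L}.
\]
As $\sigma R/L=\epsilon^2$, this gives $\sigma\Delta(\ell)/M\le p\epsilon^2/(1-3\epsilon)$.

\medskip\noindent\emph{Step 2: the right side of \eqref{eq:condition}.}
Let $\theta=\phi(k-b)/\phi(k)$. Then $\theta\le(1-b/k)^p$. Also $(p-1)b/k\le2\epsilon$, since $p-1<1/\epsilon$ and $b\le2\epsilon^2k$. Therefore
\[
1-\theta\ge\frac{pb}{k}\Bigl(1-\frac{(p-1)b}{k}\Bigr)\ge p\epsilon^2\,\frac{1-2\epsilon}{1-5\epsilon}>\frac{p\epsilon^2}{1-3\epsilon}\ge\frac{\sigma\Delta(\ell)}{M}.
\]
Multiplying by $(1-s)M$ shows that $\delta=(1-s)(1-\theta)M-s\Delta(\ell)$ is positive.

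\medskip\noindent\emph{Step 3: the blocking coalition.}
Apply Lemma~\ref{lem:construction} with these values of $p$, $M$, and $\delta$. Let $S$ consist of $\lfloor sn\rfloor$ voters with the smallest entries of $x$. The average of $\phi(x_i)$ over $S$ is at most $M$, so \eqref{eq:tangent} gives $\frac1n\sum_{i\in S}\Delta(x_i)\le s\Delta(\ell)$. Since $|S|/n\le s$, condition \eqref{eq:condition} holds.

Because $\Phi(x)\le(1-s)\phi(L)$, at most $(1-s)n$ voters have $x_i\ge L$. So every $i\in S$ has $x_i\le L-1\le u$, and thus $r(x_i)\le R$. The lemma provides a selected committee $W$ and a set $T$ with $S\subseteq S_r(W,T)$ and
\[
|T|\le L+b\le\frac{L+h}{1-6\epsilon}.
\]
Letting $n\to\infty$, we conclude that
\[
\beta_f(k,r)\ge(1-6\epsilon)\,\frac{ks}{L+h}=(1-6\epsilon)\,\frac{k}{D'},
\qquad\text{where } D'=\Bigl(\sqrt L+\frac{h}{\sqrt L}\Bigr)^2 .
\]

\medskip\noindent\emph{Step 4: comparing $D'$ with $D(u)$.}
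We show that $D(u)\ge(1-5\epsilon^2)D'$. Suppose first that $u+1\le h$, so that $L=u+1$. Then $\sqrt u\ge\sqrt L-1/\sqrt L\ge\sqrt L-\epsilon^2h/\sqrt L$ and $\sqrt{1-u/k}\ge1-\epsilon^2$. Hence
\[
\sqrt{D(u)}=\sqrt u+\sqrt{1-\frac uk}\;\frac{h}{\sqrt L}\ge\sqrt L+(1-2\epsilon^2)\frac h{\sqrt L}\ge(1-2\epsilon^2)\sqrt{D'},
\]
which suffices.

Suppose now that $u+1>h$. Then $L=\lfloor h\rfloor\ge(1-\epsilon^2)h$, so $D'\le4h^2/L\le4h/(1-\epsilon^2)$. If $u\ge4h$, then $D(u)\ge u\ge 4h$. If $u<4h$, then $u/k<4\epsilon^2$ and $1/(u+1)<1/h\le\epsilon^2$, and the AM--GM inequality gives
\[
D(u)\ge4h\sqrt{\Bigl(1-\frac uk\Bigr)\Bigl(1-\frac1{u+1}\Bigr)}\ge4h(1-4\epsilon^2).
\]
In both cases $D(u)\ge(1-4\epsilon^2)(1-\epsilon^2)D'\ge(1-5\epsilon^2)D'$.

Combining Steps 3 and 4,
\[
\beta_f(k,r)\ge(1-6\epsilon)(1-5\epsilon^2)\,\frac k{D(u)}\ge(1-12\epsilon)\,\frac{k}{D(u)} .\qedhere
\]
\end{proof}

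\end{document}
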